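\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\partial}
\newcommand{\IP}{\operatorname{Im}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CQ}{\mathcal{Q}}

\begin{document}

\title[Eigenvalues of linearized water waves]{Eigenvalues of capillary gravity water waves at monotone shear flows: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Zeng determined the eigenvalue distribution of the 2D capillary gravity waves linearized at a monotone shear flow, and proved linear stability in the absence of singular modes. We give a short, self-contained proof of their theorem. The Rayleigh equation is written as one first order system with integrable coefficients, and an integration by parts shows that the dispersion function is $C^{1,\alpha}$ up to the continuous spectrum. The real modes come from a minimum principle, and the unstable ones are counted by Rouch\'e's theorem. Linear stability is proved directly, without decay estimates. The bifurcation statements need $U\in C^4$ instead of $C^5$. We also correct one monotonicity clause of the original statement.
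\end{abstract}
\maketitle

\section{Introduction}

Two dimensional capillary gravity waves over a flat bottom fill the domain $\{-h<x_2<\eta(t,x_1)\}$, where $x_1\in\R$ or $x_1\in\mathbb T_L=\R/L\mathbb Z$. For gravity $g>0$ and surface tension $\sigma>0$, the velocity $v$ and the pressure $p$ obey
\begin{gather*}
\p_tv+(v\cdot\nabla)v+\nabla p=(0,-g)^T,\qquad \nabla\cdot v=0,\qquad v_2|_{x_2=-h}=0,\\
\p_t\eta=v_2-v_1\eta_{x_1},\qquad p=-\sigma\eta_{x_1x_1}(1+\eta_{x_1}^2)^{-3/2}\qquad\text{on }x_2=\eta .
\end{gather*}
Every shear flow $v=(U(x_2),0)^T$ with $\eta=0$ is stationary. We assume throughout that
\begin{equation}\tag{\textbf H}\label{H}
U\in C^3([-h,0]),\qquad U'>0\ \text{ on }[-h,0],
\end{equation}
and we write $a=U(-h)$ and $b=U(0)$.

\subsection{Linearization}
The system linearized at the shear flow is
\begin{equation}\label{E:lin}
\begin{gathered}
\p_tv+U\p_{x_1}v+(U'v_2,0)^T+\nabla p=0,\qquad \nabla\cdot v=0,\qquad v_2|_{x_2=-h}=0,\\
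\p_t\eta+b\,\p_{x_1}\eta=v_2,\qquad p=g\eta-\sigma\p_{x_1}^2\eta\qquad\text{on }x_2=0.
\end{gathered}
\end{equation}
Solutions with $v=e^{ik(x_1-ct)}(-\psi',ik\psi)^T$, $\psi=\psi(x_2)$, belong to the eigenvalue $-ikc$ and lead to
\begin{gather}
(U-c)(-\psi''+k^2\psi)+U''\psi=0,\qquad \psi(-h)=0,\label{E:mode}\\
\CB\psi:=(b-c)^2\psi'(0)-\big(U'(0)(b-c)+g+\sigma k^2\big)\psi(0)=0.\label{E:BC}
\end{gather}
As in \cite{LZ}, a number $c=c_R+ic_I$ is a \emph{mode} for $k\in\R$ if \eqref{E:mode}--\eqref{E:BC} has a nonzero solution in $H^2(-h,0)$. It is \emph{singular} if $c\in[a,b]$ and \emph{unstable} if $c_I>0$. Non-real modes occur in conjugate pairs. The system is \emph{spectrally stable} if no wave number allowed by the horizontal domain has an unstable mode.

\subsection{Background}
\leavevmode

$\bullet$ \emph{Eigenvalues.} Howard \cite{How} confined the unstable modes of a channel flow to a semicircle, and Yih \cite{Yih} did the same under a free surface. Rigorous bifurcation results at inflection values were obtained by Lin \cite{Lin} for channels and by Hur and Lin \cite{HL} for gravity waves. Kumar and O\.za\'nski \cite{KO} later simplified the channel case.

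The theorem below is due to Liu and Zeng \cite{LZ}. Their proof builds a normal form at the critical layer from an invariant manifold. It then estimates the solutions and their $c$-derivatives on three subintervals, and reaches the endpoint $c=a$ through a Hilbert transform. Their sequel \cite{LZ2} builds on the same analysis and treats the bifurcation at $c=a$ for $U\in C^6$ with no sign condition on $U''$. We know of no other proof of the theorem.

$\bullet$ \emph{Linear stability.} In \cite{LZ} stability is a consequence of the inviscid damping estimates. For channels, resolvent bounds up to the continuous spectrum were obtained by Wei, Zhang and Zhao \cite{WZZ} and by Jia \cite{Jia}. We borrow from these works the use of $H^1$ bounds and of integration by parts against $\log(U-c)$.

\subsection{Main results}
The following is \cite[Theorem 1.1]{LZ}, with the changes listed in Remark \ref{R:changes}. Here $C^{1,\alpha}$ means locally $C^{1,\alpha}$ for every $\alpha\in[0,1)$.

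\begin{theorem}[\textbf{Eigenvalues}]\label{T:main}
Assume \eqref{H}.
\begin{enumerate}
\item There is $k_0>0$ such that for $|k|\ge k_0$ the modes are exactly two real numbers $c^-(k)<a$ and $c^+(k)>b$. The eigenvalues $-ikc^\pm(k)$ are semi-simple, in fact algebraically simple in the $k$-th Fourier subspace.
\begin{enumerate}
\item Both $c^\pm$ are even and analytic, and $c^+$ extends to an even analytic branch of modes $c^+>b$ on $\R$.
\item $c^\pm(k)/\sqrt{\sigma|k|}\to\pm1$ as $|k|\to\infty$.
\item If $a$ is not a mode for any $k\in\R$, then $c^-$ extends to an even analytic branch of modes $c^-<a$ on $\R$.
\item If no $k\in\R$ has a singular mode, then $c^\pm(k)$ are the only modes and \eqref{E:lin} is linearly stable. More precisely, for every $j\in\R$,
\begin{equation}\label{E:stable}
\sup_{t\in\R}\big\|\langle\p_{x_1}\rangle^j(v,\eta)(t)\big\|_{H^1\times H^2}\le C\big\|\langle\p_{x_1}\rangle^j(v,\eta)(0)\big\|_{H^1\times H^2}.
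\end{equation}
\item Consider $c^+$, or $c^-$ if it extends to $\R$ with values below $a$. Its value $c_0^\pm$ at $k=0$ solves $g\int_{-h}^0(U-c_0^\pm)^{-2}dx_2=1$. If
\begin{equation}\label{E:mono}
\sigma\ge g^2\int_{-h}^0(U-c_0^\pm)^2\Big(\int_{-h}^{x_2}\frac{dx_2'}{(U(x_2')-c_0^\pm)^2}\Big)^2dx_2,
\end{equation}
then $\pm(c^\pm)'>0$ for all $k>0$. Otherwise the branch has exactly one critical point in $k>0$, and that point is non-degenerate.
\end{enumerate}
\item There is $g_\#\ge0$, determined by $U$ and $\sigma$, with the following properties.
\begin{enumerate}
\item If $g>g_\#$, then $c^-$ extends to an even analytic branch of modes $c^-<a$ on $\R$. In this case $\pm(c^\pm)'>0$ for all $k>0$ if and only if \eqref{E:mono} holds.
\item $g_\#=0$ if and only if $\sigma\ge\int_{-h}^0(U-a)^2dx_2$.
\end{enumerate}
\item Suppose $U''\ne0$ on $[-h,0]$. In \textup{(c)} and \textup{(d)} suppose also that $U\in C^4$.
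\begin{enumerate}
\item No number other than $a$ can be a singular mode.
\item If $g>g_\#$, there are no singular modes, so the conclusions of \textup{(1d)} hold.
\item If $g=g_\#$, then $c^-$ extends to an even $C^{1,\alpha}$ function on $\R$. For some $k_\#>0$ it equals $a$ at $\pm k_\#$, and elsewhere it is analytic and less than $a$. The modes are exactly $c^\pm(k)$, so \eqref{E:lin} is spectrally stable.
\item If $g<g_\#$, there is an interval $I=(k_\#^-,k_\#^+)$, $0<k_\#^-<k_\#^+$, such that $c^-$ extends to an even real $C^{1,\alpha}$ function on $\{|k|\notin I\}$. It equals $a$ for $|k|=k_\#^\pm$, and elsewhere it is analytic and less than $a$. For $|k|\notin I$ the modes are exactly $c^\pm(k)$.
\begin{enumerate}
\item If $U''>0$, then $c^-$ extends further to an even $C^{1,\alpha}$ function on $\R$. For $|k|\in I$ it is analytic, $c_I^->0$, and the modes are exactly $c^+(k)$, $c^-(k)$, $\overline{c^-(k)}$. Thus \eqref{E:lin} is spectrally unstable if and only if $x_1\in\R$, or $x_1\in\mathbb T_L$ and $I$ meets $\frac{2\pi}L\mathbb N$.
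\item If $U''<0$, then $c^+(k)$ is the only mode for $|k|\in I$, and \eqref{E:lin} is spectrally stable.
\end{enumerate}
\end{enumerate}
\item Suppose $U''(x_0)=0$ for some $x_0\in[-h,0)$, and let $c_0=U(x_0)$.
\begin{enumerate}
\item There are $\sigma_0,k_1>0$ such that, for each $\sigma\in(0,\sigma_0)$, exactly one $k_*\in[k_1,\infty)$ makes $c_0$ a singular mode for $\pm k_*$. Moreover $k_*>k_1$.
\item Let $U\in C^4$, $x_0>-h$ and $U'''(x_0)\neq0$. Suppose $c_0$ is a mode for some $k_*>0$, and that its eigenfunction $\psi$, normalized by $\psi(0)=1$, satisfies
\begin{equation}\label{E:nondeg}
d:=(b-c_0)^2\int_{-h}^0\psi^2dx_2-\sigma\ne0 .
\end{equation}
Then each $k$ close to $k_*$ with $(k-k_*)\,d\,U'''(x_0)>0$ has an unstable mode, which tends to $c_0$ as $k\to k_*$. The $k_*$ of \textup{(4a)} satisfies \eqref{E:nondeg}.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}\label{R:changes}
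a.) The arXiv version of \cite{LZ} asserts in (2a) that $g>g_\#$ alone gives $\pm(c^\pm)'>0$ for $k>0$. That clause is false for every $U$ and $\sigma$ once $g$ is large; see Remark \ref{R:false}. We have replaced it by the sharp criterion.

b.) Statements (3c), (3d) and (4) are proved in \cite{LZ} for $U\in C^5$. Condition \eqref{E:nondeg} is their non-degeneracy condition $\p_kF\neq0$, by \eqref{E:dK} below.

c.) Estimate \eqref{E:stable} makes the linear stability explicit. The decay rates in \cite[Theorems 2.1 and 2.2]{LZ} are separate results, which we neither use nor reprove.
\end{remark}

\subsection{Outline of the proof}
We keep the framework of \cite{LZ}: the functions $y$, $Y$, $\BF$, $F$, concavity in $k^2$ and the resulting $g_\#$, index counting, the implicit function theorem for an extension of $F$, and contour integrals around $[a,b]$. The simplification comes from four steps.

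First, the quasi-derivative $y'-\frac{U''}{U'}y\log(U-c)$ regularizes the Rayleigh equation on all of $[-h,0]$ at once. Quasi-derivatives are classical \cite{AEZ,GM}, and a substitution of this type is used near the critical layer in \cite[Section 3.2]{LZ}, following \cite{BSWZ}. It gives only H\"older dependence on $c$. The main observation here is that this suffices, because the Rellich type identity \eqref{E:Rellich} expresses $\p_cY$ through $y$ itself.

Second, one energy estimate (Lemma \ref{L:BVP}) excludes modes near $[a,b]$ for large $k$ and also bounds the resolvent there.

Third, for real $c\notin[a,b]$ the dispersion function is the minimum of a quadratic form in Howard's variable. Related minimum principles are familiar for steady waves \cite{CS}. This gives the real branches for all $k$ without continuation, and also the non-degeneracy at $c=a$ (Section \ref{S:eig}).

Fourth, stability follows from the Cauchy--Schwarz inequality on a contour, in the manner of Kato's smooth perturbations \cite{Kato} (Section \ref{S:flow}). Only textbook results are used without proof.

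\smallskip
\noindent\textbf{Notation.} From now on $x=x_2$, $\int$ means $\int_{-h}^0dx$, and $\|\cdot\|$ is the norm of $L^2(-h,0)$. We set
\[
K=k^2,\quad m=(1+k^2)^{1/2},\quad G=g+\sigma K,\quad \Lambda=k\coth kh,\quad s=\sqrt{G/\Lambda},\quad e_k=\frac{\sinh k(x+h)}{\sinh kh},
\]
with limits taken at $k=0$. Thus $G\simeq m^2$ and $\Lambda\simeq m$. Constants may depend on $U,h,g,\sigma$, but not on $k$ or $t$.

\section{Analysis of the Rayleigh equation}

Where $U\ne c$, the differential equation in \eqref{E:mode} is
\begin{equation}\label{E:Ray}
y''=(K+q)y,\qquad q=\frac{U''}{U-c}.
\end{equation}
In Howard's variable $\xi=y/(U-c)$ it reads
\begin{equation}\label{E:xi}
\big((U-c)^2\xi'\big)'=K(U-c)^2\xi .
\end{equation}

\subsection{The fundamental solution and singular modes}
For $c_I\ge0$ let
\[
w=U''/U'\in C^1,\qquad \ell=\log(U-c),\quad \IP\ell\in[-\pi,0],
\]
so that $q=w\ell'$. With $z=y'-w\ell y$, equation \eqref{E:Ray} becomes
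\begin{equation}\label{E:sys}
\begin{pmatrix}y\\z\end{pmatrix}'=\begin{pmatrix}w\ell&1\\K-w'\ell-w^2\ell^2&-w\ell\end{pmatrix}\begin{pmatrix}y\\z\end{pmatrix}.
\end{equation}
The coefficients are in $L^1(-h,0)$ even for $c\in[a,b]$. Hence \eqref{E:sys} has a unique absolutely continuous solution with $(y,z)(-h)=(0,1)$, and from now on $(y,z)$ denotes this solution. The vector $(y,z)$ vanishes nowhere and is entire in $K$. The function $y$ lies in $H^1$ and solves \eqref{E:Ray} where $U\neq c$.

For $c\notin[a,b]$, $y$ is the usual solution with $y(-h)=0$, $y'(-h)=1$. As such it is defined and analytic in $(K,c)$ for all $c\in\C\setminus[a,b]$.

\begin{lemma}\label{L:Holder}
For every $\alpha\in(0,1)$, the functions $\ell,\ell^2\in L^1$ and $y,z\in C^0$ depend on $(K,c)\in\R\times\{c_I\ge0\}$ in a locally $C^\alpha$ way.
\end{lemma}

\begin{proof}
Let $p=1/\alpha$. For $c_I>0$ we have $\|\p_c\ell\|_{L^p}=\|(U-c)^{-1}\|_{L^p}\le C_\alpha c_I^{\alpha-1}$. Integrate along the segments $c\to c+i\rho\to c'+i\rho\to c'$, where $\rho=|c-c'|$. This gives $\|\ell_c-\ell_{c'}\|_{L^p}\le C_\alpha\rho^\alpha$. Since $\ell$ is locally bounded in $L^{p/(p-1)}$, the claim for $\ell^2$ follows from H\"older's inequality. The claim for $(y,z)$ then follows from Gronwall's inequality.
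\end{proof}

It follows that
\[
\BF(k,c):=\CB y=(b-c)^2(z+w\ell y)(0)-\big(U'(0)(b-c)+G\big)y(0)
\]
is continuous on $\R\times\{c_I\ge0\}$, with $\BF(k,b)=-Gy(0)$. It is even in $k$ and analytic for $c\notin[a,b]$, where its zeros are the non-singular modes.

\begin{lemma}\label{L:sing}
Let $k\in\R$ and $c=U(x_c)\in[a,b]$.
\begin{enumerate}
\item If $x_c>-h$, then $y(x_c)>0$. In particular $\BF(k,b)<0$.
\item If $-h<x_c<0$, then $\IP(y'\bar y)(0)=\pi w(x_c)y(x_c)^2$.
\item Every $H^2$ solution $\psi$ of \eqref{E:mode} equals $\psi'(-h)y$.
\item The number $c$ is a mode if and only if $\BF(k,c)=0$. In that case $c\ne b$, $y(0)\neq0$, and either $c=a$ or $U''(x_c)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) On $[-h,x_c)$ the function $y$ is real. Put $\xi=y/(c-U)$ and $P=(c-U)^2\xi'=(c-U)y'+U'y$. Since $\xi(-h)=0$ and $P(-h)=c-a>0$, equation \eqref{E:xi} shows that $\xi$ and $P$ are non-decreasing. As $y'=z+w\ell y$ grows at most logarithmically, $U'(x_c)y(x_c)=P(x_c-)\ge c-a$.

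(2) The quantity $\IP(y'\bar y)=\IP(z\bar y)+w|y|^2\IP\ell$ is zero to the left of $x_c$ and constant to the right. At $x_c$, the functions $y,z$ are continuous and $\IP\ell$ jumps by $\pi$.

(3) Since $q\psi=\psi''-K\psi\in L^2$, the $C^1$ function $w\psi$ vanishes at $x_c$. So $w\ell\psi$ is absolutely continuous, and $(\psi,\psi'-w\ell\psi)$ solves \eqref{E:sys} with initial value $(0,\psi'(-h))$.

(4) A mode is a zero of $\BF$ by (3). Conversely, let $\BF(k,c)=0$. Then $c\ne b$ by (1), so $y'(0)$ is a real multiple of $y(0)$. Since $(y,z)(0)\ne0$, this forces $y(0)\ne0$. By (1) and (2), either $x_c=-h$ or $w(x_c)=0$. In both cases $wy\in H^1\subset C^{1/2}$ vanishes at $x_c$, so $y'=z+w\ell y$ is continuous. Then $wy\in C^1$, so $qy$ is bounded and $y\in H^2$.
\end{proof}

\subsection{Regularity of $Y=y'(0)/y(0)$}
Wherever $y(0)\ne0$, define
\[
F=\frac{\BF}{y(0)},\qquad N=F+G=(b-c)^2Y-U'(0)(b-c).
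\]
The function $N$ does not involve $g$ or $\sigma$. It is continuous at $c=b$, with $N(k,b)=0$. For $c=U(x_c)\in(a,b)$, Lemma \ref{L:sing} gives
\begin{equation}\label{E:ImF}
\IP F(k,c)=\pi(b-c)^2\,\frac{U''(x_c)}{U'(x_c)}\,\frac{y(x_c)^2}{|y(0)|^2},\qquad y(x_c)>0.
\end{equation}

\begin{lemma}\label{L:C1}
On the set $\{c_I\ge0,\ c\ne b,\ y(0)\neq0\}$ we have, with $\psi=y/y(0)$,
\begin{equation}\label{E:dK}
\p_KN=(b-c)^2\int\psi^2 .
\end{equation}
If $U\in C^4$, then $F$ is $C^{1,\alpha}$ in $(k,c)$ on this set, up to the real axis.
\end{lemma}

\begin{proof}
First let $c_I>0$, and let a dot denote $\p_K$ or $\p_c$. Then $\dot\psi$ vanishes at both endpoints and $(\dot\psi'\psi-\dot\psi\psi')'=(\dot K+\dot q)\psi^2$. Hence
\[
\p_KY=\int\psi^2,\qquad \p_cY=\int(\p_cq)\psi^2 .
\]
By Lemma \ref{L:Holder}, $Y$ and $\int\psi^2$ are locally $C^\alpha$ up to the real axis. This proves \eqref{E:dK}.

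Now let $U\in C^4$ and $r=1/U'$. Direct differentiation, using \eqref{E:Ray}, gives
\[
\p_cq=rw'\ell'-(rq)',\qquad \big(r(\psi'^2-(K+q)\psi^2)\big)'=r'(\psi'^2-K\psi^2)-(rq)'\psi^2 .
\]
Therefore
\begin{equation}\label{E:Rellich}
\p_cY=\Big[r\big(\psi'^2-(K+q-w'\ell)\psi^2\big)\Big]_{-h}^0-\int\Big(r'(\psi'^2-K\psi^2)+(rw'\psi^2)'\,\ell\Big).
\end{equation}
Substitute $\psi'=(z+w\ell y)/y(0)$. The integrand becomes a quadratic polynomial in $\ell$, whose coefficients are locally $C^\alpha$ functions of $(K,c)$ with values in $C^0$. The bracket equals $r(-h)y(0)^{-2}$ at $x=-h$, and it has no singularity at $x=0$ because $c\ne b$. By Lemma \ref{L:Holder}, the right side of \eqref{E:Rellich} is locally $C^\alpha$ up to the real axis. So all first derivatives of $Y$ extend there as $C^\alpha$ functions.
\end{proof}

\subsection{The non-homogeneous boundary value problem}
On $H=\{\chi\in H^1(-h,0):\chi(-h)=0\}$ we use the norm and dual norm
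\[
\|\chi\|_k^2=\|\chi'\|^2+K\|\chi\|^2,\qquad \|f\|_*=\sup\Big\{\Big|\int f\chi\Big|:\chi\in H,\ \|\chi\|_k\le1\Big\}.
\]
Poincar\'e's inequality and $|\chi|^2\le2\|\chi\|\|\chi'\|$ give
\begin{equation}\label{E:Sob}
m\|\chi\|+m^{1/2}\|\chi\|_{L^\infty}\le C\|\chi\|_k .
\end{equation}
Under the constraint $\chi(0)=1$, the minimum of $\|\chi\|_k^2$ is $\|e_k\|_k^2=\Lambda$. Let $\CD$ be the disk $|c-a|\le2(b-a)$.

\begin{lemma}\label{L:BVP}
There is $k_0>0$ with the following properties. For $c\in\CD\setminus[a,b]$ and $\psi\in H\cap H^2$, put $f=-\psi''+(K+q)\psi$ and $S=\|\psi\|_k+\|f\|_*$. Then, for every $k$,
\begin{equation}\label{E:trace}
|(b-c)\psi'(0)|+|\psi(0)|\le Cm^{1/2}S.
\end{equation}
If $|k|\ge k_0$, then
\begin{equation}\label{E:LAP}
S\le C\big(\|f\|_*+m^{-3/2}|\CB\psi|\big),
\end{equation}
and $\BF(k,\cdot)$ has no zero in $\CD$. If $|k|\le k_0$ and $|\BF(k,c)|\ge\delta>0$, then \eqref{E:LAP} holds with $C$ depending on $\delta$.
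\end{lemma}

\begin{proof}
By conjugation we may assume $c_I\ge0$. Put $Z=(\psi'-w\ell\psi)(0)$. For $\chi\in H$, integration by parts gives
\[
\int(\psi'\chi'+K\psi\chi)-Z\chi(0)=\int f\chi+\int\ell\,(w\psi\chi)'.
\]
As $\|\ell\|\le C$ on $\CD$, \eqref{E:Sob} bounds the right side by $(\|f\|_*+Cm^{-1/2}\|\psi\|_k)\|\chi\|_k$. The choice $\chi=e_k$ yields $|Z|\le Cm^{1/2}S$. This implies \eqref{E:trace}, since $(b-c)\ell(0)$ is bounded.

By \eqref{E:trace} and the definition of $\CB$, we have $G|\psi(0)|\le Cm^{1/2}S+|\CB\psi|$. Hence $|Z\psi(0)|\le Cm^{-1}S^2+Cm^{-3/2}S|\CB\psi|$, and the choice $\chi=\bar\psi$ yields
\[
S^2\le Cm^{-1/2}S^2+CS\big(\|f\|_*+m^{-3/2}|\CB\psi|\big).
\]
This proves \eqref{E:LAP} for $|k|\ge k_0$, if $k_0$ is large. With $\psi=y$ it gives $0<\|y\|\le C|\BF(k,c)|$, and by continuity this holds on all of $\CD$.

Now let $|k|\le k_0$ and $u(x)=\int_x^0f$. Since $\int f\chi=\int u\chi'$ for $\chi\in H$, we have $\|u\|\le C\|f\|_*$. Let $\psi_1$ solve the same equation as $\psi$, with $\psi_1(-h)=0$ and $\psi_1'(-h)=u(-h)$. Then
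\begin{equation}\label{E:res}
\psi=\psi_1+\frac{\CB\psi-\CB\psi_1}{\BF(k,c)}\,y .
\end{equation}
The pair $(\psi_1,\psi_1'-w\ell\psi_1-u)$ vanishes at $-h$ and solves \eqref{E:sys} with the forcing term $(u,-w\ell u)^T$, whose $L^1$ norm is at most $C\|u\|$. By Gronwall's inequality the pair is uniformly bounded by $C\|u\|$. As $u(0)=0$, we get $\|\psi_1\|_k+|\CB\psi_1|\le C\|u\|$. Since also $\|y\|_k\le C$, \eqref{E:res} gives \eqref{E:LAP}.
\end{proof}

\section{Eigenvalues of the linearized water waves}\label{S:eig}

\subsection{Real modes}

\begin{lemma}\label{L:min}
For $c\in\R\setminus[a,b]$ we have $y(0)\ne0$ and
\begin{equation}\label{E:min}
N(k,c)=\min\{E(\xi):\xi\in H,\ \xi(0)=1\},\qquad E(\xi)=\int(U-c)^2\big(|\xi'|^2+K|\xi|^2\big).
\end{equation}
Moreover
\begin{gather}
\Lambda\min(U-c)^2\le N\le\Lambda\max(U-c)^2,\qquad \p_K^2N<0,\label{E:bounds}\\
\p_cN\ge\frac{2N}{c-a}\quad(c>b),\qquad \p_cN\le-\frac{2N}{b-c}\quad(c<a).\label{E:dc}
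\end{gather}
At $c=a$ we also have $y(0)\ne0$. The function $N(k,a)$ is real, analytic and strictly concave in $K\ge0$, with $N(0,a)=0$ and $\p_KN(0,a)=\int(U-a)^2$.
\end{lemma}

\begin{proof}
The form $E$ is coercive, and its minimizer $\xi$ solves \eqref{E:xi}. So $(U-c)\xi$ is a multiple of $y$, which shows that $y(0)\ne0$ and $\xi=(b-c)y/((U-c)y(0))$. Integration by parts gives $E(\xi)=(b-c)^2\xi'(0)=N$. This proves \eqref{E:min}, and with it the two-sided bound on $N$.

Derivatives of $\xi$ in $c$ or $K$ vanish at both endpoints, so they do not contribute to the first derivatives of $E(\xi)$. Thus
\[
\p_cN=2\int(c-U)(\xi'^2+K\xi^2),\qquad \p_KN=\int(U-c)^2\xi^2 .
\]
The first formula implies \eqref{E:dc}. Differentiating \eqref{E:xi} in $K$ shows that $\p_K\xi\not\equiv0$. Testing the differentiated equation with $\p_K\xi$ gives $\p_K^2N=2\int(U-c)^2\xi\,\p_K\xi=-2E(\p_K\xi)<0$.

By \eqref{E:bounds}, $Y$ stays bounded as $c\uparrow a$. If $y(0)$ vanished at $c=a$, so would $y'(0)$, which is impossible. Hence $N(k,a)$ is analytic in $K$. As a limit of the $N(k,c)$, it is real, concave in $K$, and at most $(b-a)^2\Lambda$. At $(k,c)=(0,a)$, Lemma \ref{L:sing}(3) gives $y=(U-a)/U'(-h)$. With \eqref{E:dK}, this yields the two stated values. Finally, $N(\cdot,a)$ has positive slope at $K=0$ and grows sublinearly in $K$, so it is not affine. Being analytic and concave, it is strictly concave.
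\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}\,\textup{(1a)--(1c), (1e)} and \textup{(2)}]
The function $N(k,a)-\sigma K=F(k,a)+g$ is strictly concave in $K$, vanishes at $K=0$, and tends to $-\infty$. Let $g_\#$ be its maximum. Then $g_\#=0$ exactly when its slope at $K=0$ is non-positive, which is (2b). Since $g>0$, there are three cases.
\begin{equation}\label{E:cases}
\begin{aligned}
g>g_\#:&\quad F(k,a)<0\text{ for all }k;\\
g=g_\#:&\quad F(k,a)<0\text{ except for zeros at }|k|=k_\#>0;\\
g<g_\#:&\quad F(k,a)>0\text{ for }|k|\in I=(k_\#^-,k_\#^+),\ \ F(k,a)<0\text{ for }|k|\notin\bar I,\ \ k_\#^->0.
\end{aligned}
\end{equation}

By Lemma \ref{L:min}, $F(k,\cdot)$ increases strictly from $-G$ to $+\infty$ on $[b,\infty)$. It decreases strictly from $+\infty$ to $F(k,a)$ on $(-\infty,a]$. So each $k$ has exactly one mode $c^+(k)>b$. It has a mode $c^-(k)\le a$ if and only if $F(k,a)\le0$. This mode is unique, depends continuously on such $k$, and equals $a$ exactly when $F(k,a)=0$.

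Both branches are even. Outside $[a,b]$ they are simple zeros by \eqref{E:dc}, hence analytic in $K$. Putting $N=G$ in \eqref{E:bounds} gives
\begin{equation}\label{E:speed}
a\le c^\pm(k)\mp s\le b .
\end{equation}
The hypothesis of (1c) holds only in the first case of \eqref{E:cases}. So we have proved (1a)--(1c) and the first part of (2a).

For (1e), let $\gamma(K)=\pm c^\pm(\sqrt K)$. Then $\gamma'=-\p_KF/|\p_cF|$, and at any zero of $\gamma'$ we have $\gamma''=-\p_K^2N/|\p_cF|>0$. So $\gamma'$ has at most one zero in $[0,\infty)$, and crosses it upwards. Since $\gamma\to\infty$, there is a zero in $(0,\infty)$ if $\p_KF(0,c_0^\pm)>0$. Otherwise $\gamma'>0$ on $(0,\infty)$.

At $K=0$ the minimizer satisfies $(U-c)^2\xi'\equiv N$, and $N=g$ for $c=c_0^\pm$. Hence $\xi=g\int_{-h}^x(U-c_0^\pm)^{-2}$. Now $\xi(0)=1$ is the stated equation for $c_0^\pm$, and $\p_KF=\int(U-c_0^\pm)^2\xi^2-\sigma\le0$ is \eqref{E:mono}. This proves (1e) and the rest of (2a).
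\end{proof}

\begin{remark}\label{R:false}
Fix $U$ and $\sigma$, and let $g\to\infty$. By \eqref{E:speed}, $c_0^\pm=\pm\sqrt{gh}+O(1)$, so the right side of \eqref{E:mono} is asymptotic to $gh^2/3$. For large $g$ we therefore have $g>g_\#$, while neither branch is monotone in $k>0$. This is the usual minimum of the capillary gravity phase speed.
\end{remark}

\subsection{The number of unstable modes}
Let $n(k)$ be the number of zeros of $\BF(k,\cdot)$ in $\{c_I>0\}$, counted with multiplicity.

\begin{lemma}\label{L:count}
All unstable modes lie in the open square $\CQ=(a,b)+i(0,b-a)\subset\CD$. If $k_*$ has no singular mode, then $n$ is finite and constant near $k_*$.
\end{lemma}

\begin{proof}
We use Howard's argument \cite{How,Yih}. At an unstable mode, $\xi=y/(U-c)$ satisfies \eqref{E:xi} and $(b-c)^2\xi'(0)=G\xi(0)$. Hence
\[
\int(U-c)^2W=G|\xi(0)|^2\ge0,\qquad W=|\xi'|^2+K|\xi|^2\not\equiv0.
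\]
The imaginary part gives $\int(U-c_R)W=0$, so $a<c_R<b$. The real part then gives $c_I<b-a$.

The function $\BF$ is continuous on $\R\times\overline\CQ$ and holomorphic in $c\in\CQ$. If $k_*$ has no singular mode, then $\BF(k_*,\cdot)\ne0$ on $\p\CQ$, and Rouch\'e's theorem applies.
\end{proof}

By Lemmas \ref{L:BVP} and \ref{L:count}, there are no singular or non-real modes for $|k|\ge k_0$. There $F(k,a)$ has no zero and is therefore negative, so the modes are exactly $c^\pm(k)$. If no $k$ has a singular mode, then $n$ is constant on $\R$, so $n\equiv0$. This proves the descriptions of the modes in (1) and (1d). Semi-simplicity and \eqref{E:stable} are proved in Section \ref{S:flow}.

\smallskip
\noindent$\bullet$ \emph{The curve of zeros through a singular mode.} Let $U\in C^4$, and let $c_*$ be a singular mode for $k_*$. By Lemmas \ref{L:sing}(4) and \ref{L:C1}, $F$ is $C^{1,\alpha}$ near $(k_*,c_*)$ in $\{c_I\ge0\}$. It has the $C^{1,\alpha}$ extension
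\[
\tilde F(k,c)=3F(k,c_R-ic_I)-2F(k,c_R-2ic_I),\qquad c_I<0 .
\]
The real differential of $\tilde F(k_*,\cdot)$ at $c_*$ is multiplication by the complex number $\p_cF(k_*,c_*)$. Suppose this number is not zero, and let $B$ be a small closed square centered at $c_*$. By the implicit function theorem, for $k$ near $k_*$ the function $\tilde F(k,\cdot)$ has exactly one zero $\CC(k)=\CC_R+i\CC_I$ in $B$, and
\begin{equation}\label{E:curve}
\CC\in C^{1,\alpha},\qquad \CC(k_*)=c_*,\qquad \CC'(k_*)=-\frac{\p_kF}{\p_cF}(k_*,c_*).
\end{equation}
If $\CC_I(k)\ge0$, then $\CC(k)$ is the only mode in $B\cap\{c_I\ge0\}$, and it is a simple zero. If $\CC_I(k)<0$, there is no mode in that set.

\subsection{Convex and concave shear flows}

\begin{proof}[Proof of Theorem \ref{T:main}\,\textup{(3)}]
Statement (3a) is contained in Lemma \ref{L:sing}(4). Statement (3b) follows from it, \eqref{E:cases} and (1d). For the rest, let $\nu(k)=1$ if $U''>0$ and $F(k,a)>0$, and let $\nu(k)=0$ otherwise. We claim that $n=\nu$. Both vanish for large $k$, so it suffices to show that $n-\nu$ is constant near each $k_*\in\R$. If $F(k_*,a)\ne0$, this follows from Lemma \ref{L:count}.

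Suppose $F(k_*,a)=0$. Letting $c\uparrow a$ in \eqref{E:dc} gives
\[
\p_cF(k_*,a)\le-\frac{2G}{b-a}<0 .
\]
So the curve \eqref{E:curve} through $c_*=a$ exists, and we may assume $\p_{c_I}\IP\tilde F<0$ on $B$ for $k$ near $k_*$. Since $\IP\tilde F(k,\CC(k))=0$, the number $\CC_I(k)$ then has the same sign ($+$, $-$ or $0$) as $\IP F(k,\CC_R(k))$. There are two cases.
\begin{itemize}
\item $F(k,a)\le0$. The real mode $c^-(k)$ lies in $B$ by continuity, so $\CC(k)=c^-(k)$.
\item $F(k,a)>0$. If $\CC_R\le a$, then $F(k,\CC_R)$ is real, so $\CC(k)$ is a real mode in $(-\infty,a]$. No such mode exists. Hence $\CC_R>a$, and by \eqref{E:ImF} the sign of $\CC_I$ is that of $U''$.
\end{itemize}
In both cases $B\cap\{c_I>0\}$ contains exactly $\nu(k)$ zeros. Thus $n-\nu$ counts the zeros in $\CQ\setminus B$. Since $\BF(k_*,\cdot)\ne0$ on the boundary of this polygon, Rouch\'e's theorem proves the claim.

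Consequently non-real modes occur only when $U''>0$, $g<g_\#$ and $|k|\in I$. In that case there is exactly one unstable mode, which we call $c^-(k)$. It is a simple zero, hence analytic in $k$, and it is even by uniqueness. Near each zero of $F(\cdot,a)$, the function $c^-$ agrees with $\CC$ wherever it is defined, so it is $C^{1,\alpha}$. Together with \eqref{E:cases} and the description of the real modes, this proves (3c) and (3d).
\end{proof}

\subsection{Modes at inflection values}

\begin{proof}[Proof of Theorem \ref{T:main}\,\textup{(4)}]
(a) For $c=c_0$ the potential $q$ is real and continuous. Let $M=\max|q|$ and $K\ge M$. Minimize $\int(\psi'^2+(K+q)\psi^2)$ over real $\psi\in H$ with $\psi(0)=1$. By Lemma \ref{L:sing}(3) the minimizer is $y/y(0)$, so the minimum is $Y$. Hence $Y$ is concave in $K$, and it lies between the values of $\Lambda$ at $k^2=K-M$ and $k^2=K+M$. In particular $N(k,c_0)/|k|\to(b-c_0)^2>0$.

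Choose $k_1>\sqrt M$ with $N(k_1,c_0)>g$, and put $\sigma_0=(N(k_1,c_0)-g)/k_1^2$. For $0<\sigma<\sigma_0$, the function $F(k,c_0)$ is concave in $K\ge k_1^2$, positive at $k_1$, and tends to $-\infty$. So it has exactly one zero $k_*$ in $[k_1,\infty)$, and there $\p_KF<0$. By \eqref{E:dK}, $\p_KF(k_*,c_0)=d$, so \eqref{E:nondeg} holds.

(b) By \eqref{E:ImF}, $F(k,c_0)$ is real for $k$ near $k_*$. So $\p_kF(k_*,c_0)=2k_*d$ is real and nonzero. Dividing \eqref{E:ImF} by $c-c_0$ and letting $c\to c_0$ gives
\[
\IP\p_cF(k_*,c_0)=\pi(b-c_0)^2\,\frac{U'''(x_0)}{U'(x_0)^2}\,\frac{y(x_0)^2}{|y(0)|^2}\neq0 .
\]
Thus the curve \eqref{E:curve} exists, and $\CC_I'(k_*)=2k_*d\,|\p_cF|^{-2}\IP\p_cF$ has the sign of $d\,U'''(x_0)$. Hence $\CC(k)$ is an unstable mode on the stated side of $k_*$.
\end{proof}

\section{Solutions of the linearized system}\label{S:flow}

\subsection{The generator on one Fourier mode}
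For $k\ne0$, write the $k$-th Fourier mode of $v$ as $(-\psi',ik\psi)^T$ with $\psi\in H\cap H^2$, and keep the letter $\eta$ for the mode of $\eta$. Put
\[
\omega=\psi''-K\psi,\qquad \beta=\psi(0),\qquad \theta=\psi'(0)=\Lambda\beta+\int e_k\omega .
\]
The curl of the momentum equation, its first component at $x=0$, and the kinematic condition give
\begin{equation}\label{E:evol}
\p_t(\omega,\theta,\eta)=-ik\big(U\omega-U''\psi,\ \ b\theta-U'(0)\beta-G\eta,\ \ b\eta-\beta\big).
\end{equation}
Conversely, \eqref{E:evol} gives back \eqref{E:lin}, with the pressure defined by $ikp=(\p_t+ikU)\psi'-ikU'\psi$.

We use the coordinates
\[
X=(X_1,X_2,X_3)=\big(m^{-1}\omega,\ \Lambda^{1/2}\beta,\ G^{1/2}\eta\big)\in L^2\times\C^2,
\]
and denote the Hilbert norm by $|X|$. Since $\psi-\beta e_k$ solves the Dirichlet problem with source $\omega$, \eqref{E:Sob} gives $\|\psi-\beta e_k\|_k\le Cm^{-1}\|\omega\|$. It also gives $\|e_k\|\le Cm^{-1/2}$. Hence
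\begin{equation}\label{E:norms}
m|X|\simeq\|\omega\|+m\|\psi\|_k+m^2|\eta|,\qquad |\theta|\le Cm^{1/2}|X| .
\end{equation}
So $m|X|$ is equivalent, uniformly in $k$, to the $H^1\times H^2$ norm of the Fourier mode of $(v,\eta)$.

In these coordinates \eqref{E:evol} reads $\p_tX=-ikA_kX$, where
\[
A_kX=\Big(\frac{U\omega-U''\psi}m,\ \ -sX_3+\Lambda^{-1/2}\Big(b\theta-U'(0)\beta-\int e_k(U\omega-U''\psi)\Big),\ \ -sX_2+bX_3\Big).
\]
The operator $A_k$ is bounded and norm continuous in $k\in\R$, including $k=0$. By \eqref{E:norms},
\begin{equation}\label{E:J}
|A_kX-sJX|\le C|X|,\qquad JX:=-(0,X_3,X_2).
\end{equation}

For $c\notin[a,b]$, the resolvent equation $(A_k-c)\tilde X=X_0$ means
\begin{equation}\label{E:resolvent}
\tilde\omega=\frac{\omega_0+U''\tilde\psi}{U-c},\qquad G\tilde\eta=(b-c)\tilde\theta-U'(0)\tilde\beta-\theta_0,\qquad \tilde\beta=(b-c)\tilde\eta-\eta_0 .
\end{equation}
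Eliminating $\tilde\eta$ gives the equivalent problem
\begin{equation}\label{E:BVP}
-\tilde\psi''+(K+q)\tilde\psi=-\frac{\omega_0}{U-c},\qquad \tilde\psi(-h)=0,\qquad \CB\tilde\psi=G\eta_0+(b-c)\theta_0 .
\end{equation}
When $\BF(k,c)\ne0$, its unique solution is given by \eqref{E:res}, in which $\psi_1$ and $y$ are holomorphic in $c$. So the spectrum of $A_k$ outside $[a,b]$ consists of the non-singular modes. At a simple zero of $\BF$ the resolvent has a simple pole with a residue of rank one. This proves the semi-simplicity in Theorem \ref{T:main}(1).

\subsection{Linear stability}
Assume now that no $k\in\R$ has a singular mode. By Lemma \ref{L:sing}(4) and compactness, there is $\delta>0$ such that the rectangle $[a-\delta,b+\delta]+i[-\delta,\delta]$ lies in $\CD$ and $|\BF|\ge\delta$ on it for $|k|\le k_0$. By Lemma \ref{L:BVP}, for every $k$ this rectangle contains no mode, and \eqref{E:LAP} holds on it off $[a,b]$ with a uniform constant. For $0<\epsilon\le\delta$, let $\Gamma$ be the positively oriented boundary of $[a-\delta,b+\delta]+i[-\epsilon,\epsilon]$.

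\begin{lemma}\label{L:smooth}
Uniformly in $k$ and $\epsilon$,
\[
\oint_\Gamma\Big\|\frac{\varphi}{U-c}\Big\|_*^2|dc|\le Cm^{-1}\|\varphi\|^2,\qquad \varphi\in L^2(-h,0).
\]
\end{lemma}

\begin{proof}
Let $f=\varphi/(U-c)$ and $u(c,x)=\int_x^0e^{-m(x'-x)}f(x')dx'$. For $\chi\in H$ we have $\int f\chi=\int u(\chi'+m\chi)$, so $\|f\|_*\le C\|u\|$. We claim that
\[
\oint_\Gamma|u(c,x)|^2|dc|\le C\int_x^0e^{-2m(x'-x)}|\varphi(x')|^2dx' .
\]
On the vertical sides this follows from $|U-c|\ge\delta$. On the horizontal sides, take $U(x')$ as the variable of integration. Then $u$ is a convolution in $c_R$ with $(c_R\pm i\epsilon)^{-1}$, whose Fourier transform is bounded by $2\pi$, and Plancherel's theorem applies. Integrating the claim in $x$ proves the lemma.
\end{proof}

\begin{proposition}\label{P:bounded}
We have $|e^{-iktA_k}X_0|\le C|X_0|$ for all $k,t\in\R$.
\end{proposition}

\begin{proof}
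By Section \ref{S:eig}, the spectrum of $A_k$ outside $[a,b]$ consists of the simple real eigenvalues $c^\pm(k)$. Let $P_k^\pm$ be their Riesz projections. Then
\[
e^{-iktA_k}X_0=\sum_\pm e^{-ikc^\pm t}P_k^\pm X_0+X^c,\qquad X^c=-\frac1{2\pi i}\oint_\Gamma e^{-ikct}\tilde X(c)\,dc .
\]
The projections are norm continuous in $k$. As $|k|\to\infty$ we have $s\to\infty$, so $A_k/s\to J$ by \eqref{E:J}, and $c^\pm/s\to\pm1$ by \eqref{E:speed}. The spectrum of $J$ is $\{0,\pm1\}$. For large $|k|$, $P_k^\pm$ is the Riesz integral of $A_k/s$ over the circle $|\lambda\mp1|=\frac12$, so it converges to that of $J$. Hence the $P_k^\pm$ are uniformly bounded.

To bound $X^c$, take $\epsilon=\delta/(1+|kt|)$, so that $|e^{-ikct}|\le e^\delta$ on $\Gamma$. Let $S(c)$ be the quantity of Lemma \ref{L:BVP} for the problem \eqref{E:BVP}. By \eqref{E:LAP}, Lemma \ref{L:smooth} and \eqref{E:norms},
\begin{equation}\label{E:S}
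\|S\|_{L^2(\Gamma)}\le C\big(m^{-1/2}\|\omega_0\|+m^{-3/2}(G|\eta_0|+|\theta_0|)\big)\le Cm^{1/2}|X_0| .
\end{equation}
By \eqref{E:resolvent} and \eqref{E:trace}, we have $G|\tilde\eta|\le Cm^{1/2}S+|\theta_0|$ and $|\tilde\beta|\le C|\tilde\eta|+|\eta_0|$. So $\tilde\eta$ and $\tilde\beta$ have $L^2(\Gamma)$ norms at most $Cm^{-1}|X_0|$, and $|X_2^c|+|X_3^c|\le C|X_0|$.

For $\omega^c=mX_1^c$, the first equation in \eqref{E:resolvent} and Cauchy's formula give
\[
\omega^c=e^{-ikUt}\omega_0-\frac1{2\pi i}\oint_\Gamma e^{-ikct}\frac{U''\tilde\psi}{U-c}\,dc .
\]
Pair the last term with $\varphi\in L^2$. By the Cauchy--Schwarz inequality, \eqref{E:S} and Lemma \ref{L:smooth}, the result is bounded by
\[
C\oint_\Gamma\|\tilde\psi\|_k\Big\|\frac{U''\varphi}{U-c}\Big\|_*|dc|\le Cm^{1/2}|X_0|\cdot m^{-1/2}\|\varphi\| .
\]
Hence $\|\omega^c\|\le\|\omega_0\|+C|X_0|$, and so $\|X_1^c\|\le C|X_0|$.
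\end{proof}

Multiply the bound of Proposition \ref{P:bounded} by $m^{j+1}$, and use \eqref{E:norms} and Plancherel's theorem in $x_1$. In the periodic case the Fourier mode $k=0$ has $v_2=0$ and is constant in time. This proves \eqref{E:stable} and completes the proof of Theorem \ref{T:main}.

\end{document}
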